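# The local Riemann hypothesis at all finite places

Claude

*Autonomous unpublished manuscript*

*Hermite functions, dyadic fields and quadratic spaces*

**Abstract.** Bump, Choi, Kurlberg and Vaaler conjectured that Tate's local zeta integrals of the eigenfunctions of $SO(2)$ in the Weil representation vanish only on the critical line. This was known for the real field and in odd residue characteristic. We prove it for every non-archimedean local field of characteristic different from $2$, which settles the remaining, dyadic, case. We compute the zeta integrals, show that their zeros are simple, and realize them as the spectrum of a unitary truncation of the scaling operator. Finally, in odd residue characteristic, we show that the analogous statement for a quadratic space holds exactly when the space is anisotropic of dimension $1$, $2$ or $4$.

**Contents.** 1. Introduction. 2. Hermite functions and their level. 3. Zeta integrals: division algebras. 4. Spectral realization and link with global $L$-functions. 5. The case of quadratic spaces.

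## 1. Introduction

The factors of an Euler product have no zeros, so the Riemann hypothesis seems at first to have no local content. In Tate's thesis [T], however, the Euler factor of a local field $F$ is one member of a family of integrals

$$Z(s,\nu,f)=\int_F f(x)\,\nu(x)\,|x|^{s-1}dx, \tag{1}$$

where $f$ is a Schwartz function and $\nu$ a unitary character of $F^\times$. The other members do have zeros. Bump and Ng [BN] discovered that for the Hermite functions on $\mathbb R$ these zeros lie on the line $\operatorname{Re}s=\frac12$.

Hermite functions make sense over any local field of characteristic $\ne2$. Fix a non-trivial additive character $\psi$, let $\omega$ be the associated (projective) Weil representation of $SL_2(F)$, and let $H$ be the maximal compact subgroup of

$$SO(2,F)=\Big\{\begin{pmatrix}a&b\\-b&a\end{pmatrix}:\ a^2+b^2=1\Big\}.$$

A *Hermite function* is a non-zero Schwartz function $f$ with $\omega(h)f\in\mathbb Cf$ for all $h\in H$. The *local Riemann hypothesis* of Bump, Choi, Kurlberg and Vaaler [BCKV] asserts that, for $F\neq\mathbb C$ and $f$ a Hermite function, the continuation of (1) either vanishes identically or has all its zeros on the critical line.

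The real case is proved in [BN, BCKV]. Kurlberg [K] proved the case of odd residue characteristic and showed that $\mathbb C$ must be excluded. Olofsson [O] recovered a true statement over $\mathbb C$ by replacing $H$ with $SU(2)$. In a different direction, Sauvalle [Sa] obtained a parallel theorem for second degree characters, which are not Schwartz functions. To our knowledge the conjecture has remained open for the finite extensions of $\mathbb Q_2$, hence at some place of every number field. Our main result covers these fields.

**Theorem 1** (Propositions 3.1 and 3.2). *Let $F$ be a non-archimedean local field of characteristic $\neq2$, with uniformizer $\varpi$ and residue field of order $q$. Let $f$ be a Hermite function and $\nu$ a unitary character with $Z(\cdot,\nu,f)\not\equiv0$. Put $z=\nu(\varpi)q^{1/2-s}$ and $r=q^{-1/2}$.*

*(i) Up to a constant and a power of $z$, the function $Z(s,\nu,f)$ is one of*

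$$1,\qquad \frac1{1-rz},\qquad 1+\varepsilon z^{\Delta},\qquad 1+\varepsilon z^{\Delta-1}\frac{z-r}{1-rz}\qquad(|\varepsilon|=1,\ \Delta\geq1).$$

*(ii) All its zeros are simple and lie on the line $\operatorname{Re}s=\frac12$.*

The proof is the same in all residue characteristics, and uses neither formulas for the Hermite functions nor a multiplicity one theorem. In §2 we attach to $f$ an integer, its level, and derive orthogonality relations from a factorization of the small rotations. In §3 these relations determine the zeta integral up to two coefficients, which we show to have the same modulus.

For $F=\mathbb R$, Srednicki [Sr] identified the zeros with the eigenvalues of a truncation of the generator of dilations, and he also discussed the $p$-adic case. In §4 we give a non-archimedean counterpart of his result, and a global consequence of Theorem 1.

Section 5 concerns higher dimensions, where extensions of the hypothesis were also proposed in [BCKV]. We take the question in the following form. For a non-degenerate quadratic space $(V,Q)$ of dimension $n$, define Hermite functions through the Weil representation on $\mathcal S(V)$, and put

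$$Z_V(s,\nu,f)=\int_Vf(x)\,\nu(Q(x))\,|Q(x)|^{n(s-1)/2}dx. \tag{2}$$

We say that $V$ *satisfies the local Riemann hypothesis* if, for all Hermite $f$ and unitary $\nu$, the continuation of (2) vanishes identically or only on $\operatorname{Re}s=\frac12$.

**Theorem 2.** *Let $F$ have odd residue characteristic. Then $V$ satisfies the local Riemann hypothesis if and only if it is anisotropic of dimension $1$, $2$ or $4$.*

These spaces are the multiples of the norm forms of $F$, of its quadratic field extensions and of its quaternion division algebra. We do not classify the dyadic quadratic spaces. Remark 5.4 shows that the answer there is different: over $\mathbb Q_2$ the hypothesis already fails for a sum of two squares.

## 2. Hermite functions and their level

### 2.1. Notation

Throughout, $F$ is non-archimedean of characteristic $\ne2$, with valuation $v$, integers $\mathcal O$ and maximal ideal $\mathfrak p$. We put $e=v(2)$. The Weil representation depends on $\psi$ and $Q$ only through the functions $\psi(bQ)$. After rescaling $Q$, we may therefore assume that $\psi$ is trivial on $\mathcal O$ but not on $\mathfrak p^{-1}$. This changes (2) by a factor without zeros.

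Let $B(x,y)=Q(x+y)-Q(x)-Q(y)$, let $dx$ be self-dual for $\psi\circ B$, and write $\langle f,u\rangle=\int f\bar u\,dx$. Consider the unitary operators

$$N(b)f=\psi(bQ)f,\qquad M(a)f(x)=|a|^{n/2}f(ax),\qquad \mathcal Ff(y)=\int f(x)\psi(B(x,y))\,dx,$$

and $N^-(b)=\mathcal FN(b)\mathcal F^{-1}$. Up to scalars of modulus one they are the images under $\omega$ (see [W]) of

$$\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\-b&1\end{pmatrix}.$$

They extend to distributions and preserve the pairing with $\mathcal S(V)$. We put

$$V_j=\{x\in V: Q(x)\in\mathfrak p^{-j}\}.$$

The average of $\psi(bQ)$ over $b\in\mathfrak p^j$ is $1_{V_j}$.

### 2.2. Orthogonality relations

For $\beta\in\mathfrak p^{e+1}$, let $a_\beta$ be the unique square root of $1+\beta^2$ in $1+2\mathfrak p$. One has $v(a_\beta-1)=2v(\beta)-e$ and

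$$\begin{pmatrix}1&\beta\\0&1\end{pmatrix}\begin{pmatrix}a_\beta&0\\0&a_\beta^{-1}\end{pmatrix}\begin{pmatrix}1&0\\-\beta&1\end{pmatrix}=\frac1{a_\beta}\begin{pmatrix}1&\beta\\-\beta&1\end{pmatrix}\in H.$$

Put $T(\beta)=N(\beta)M(a_\beta)N^-(\beta)$. Since also $w\in H$, a Hermite function satisfies

$$\mathcal Ff=\lambda f,\qquad T(\beta)f=\chi(\beta)f,\qquad \lambda^4=1,\quad|\chi(\beta)|=1 .$$

For small $\beta$ each factor of $T(\beta)$ fixes $f$, so that $\chi(\beta)=1$.

**Definition 2.1.** (i) The *level* of $f$ is the least integer $m\ge e+1$ such that $\chi=1$ on $\mathfrak p^m$.

(ii) Let $j\geq e+1$. A locally constant function $u$ on $V$ is *$j$-admissible* if the distribution $\mathcal Fu$ is supported in $V_j$ and $u(ax)=u(x)$ for all $a\in1+\mathfrak p^{2j-e}$.

A $j$-admissible function is $j'$-admissible for every $j'\ge j$.

**Lemma 2.2.** *Let $f$ be a Hermite function of level $m$, and let $u$ be $j$-admissible.*

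*(i) For $\beta\in\mathfrak p^j$ one has $N^-(\beta)u=u$, $T(\beta)u=N(\beta)u$, and $\langle f,u\rangle=\chi(\beta)\langle f,N(\beta)u\rangle$.*

*(ii) If $j\geq m$, then $\langle f,u\rangle=\langle f,1_{V_j}u\rangle$.*

*(iii) If $j<m$ and $u$ is supported in $V_j$, then $\langle f,u\rangle=0$.*

*Proof.* (i) The support condition gives $N^-(\beta)u=u$, and the invariance condition gives $M(a_\beta)u=u$. Now use $\langle f,u\rangle=\langle T(\beta)f,T(\beta)u\rangle$.

(ii) Here $\chi=1$ on $\mathfrak p^j$. Average (i) over $\beta\in\mathfrak p^j$.

(iii) Here $N(\beta)u=u$ for all $\beta\in\mathfrak p^j$, and $\chi(\beta)\neq1$ for some such $\beta$. ∎

## 3. Zeta integrals: division algebras

This section proves Theorem 1 together with the positive half of Theorem 2.

### 3.1. Notation

Let $A$ be one of the following:

- the field $F$, with $\bar x=x$, in any residue characteristic;
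- a quadratic field extension or the quaternion division algebra over $F$, with its conjugation, when $q$ is odd.

We take $V=A$ and $Q(x)=c\,x\bar x$ with $c\in F^\times$ arbitrary. For $A=F$, the freedom in $c$ accounts for all additive characters.

Let $\mathcal O_A$ be the maximal order, $\mathfrak P=\Pi\mathcal O_A$ its maximal ideal, $q_A=|\mathcal O_A/\mathfrak P|$ and $\delta=v(\Pi\bar\Pi)$. Then $\mathfrak p\mathcal O_A=\mathfrak P^{2/\delta}$. On the shell $\Pi^k\mathcal O_A^\times$ one has $v(Q)=-\ell(k)$, where

$$\ell(k)=-\delta k-v(c).$$

The annihilator of $\mathfrak P^k$ for $\psi\circ B$ is $\mathfrak P^{d-k}$, with $d$ as follows.

- If $A$ is $F$ or the unramified extension, then $\delta=2$ and $d=-v(c)-e$.
- Otherwise the different is $\mathfrak P$, and $\delta=1$, $e=0$, $d=-2v(c)-1$.

In all cases

$$\ell(k)+\ell(d-k)=2e+2-\delta. \tag{3}$$

For a unitary character $\nu$ of $A^\times$ we define $Z(s,\nu,f)$ by (1), integrating over $A$ and using the module $|x|_A=|x\bar x|^{n/2}$. After an imaginary translation of $s$ we may assume $\nu(\Pi)=1$. We put $z=q_A^{1/2-s}$ and $r=q_A^{-1/2}$, so the critical line is $|z|=1$.

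Finally, we fix a Hermite function $f$ of level $m$, and let $k_0$ be the least integer with $\ell(k_0)\le m$. Thus $V_m=\mathfrak P^{k_0}$.

### 3.2. Unramified characters

The functions $\varphi_k=q_A^{k/2}1_{\mathfrak P^k}$ all have the same norm, and $\mathcal F\varphi_k=\varphi_{d-k}$.

**Proposition 3.1.** *Let $\nu=1$, $k_1=d-k_0$ and $\Delta=k_1-k_0$. Then $\Delta\geq0$, and:*

*(i) For some constant $C$,*

$$Z=\frac{Cz^{k_0}}{1-rz}\quad\text{if }\Delta=0,\qquad Z=Cz^{k_0}\Big(1+\lambda z^{\Delta-1}\frac{z-r}{1-rz}\Big)\quad\text{if }\Delta\ge1 .$$

*(ii) If $C\neq0$, the zeros of $Z$ are simple and lie on the critical line.*

*Proof.* One has $\ell(k_0)\ge m-\delta+1$, so (3) gives $\ell(k_1)\le2e+1-m<m$. Hence $k_1\ge k_0$.

(i) Put $c_k=\langle f,\varphi_k\rangle$. Since $\varphi_k-r\varphi_{k+1}$ is $q_A^{k/2}$ times the characteristic function of the $k$-th shell,

$$Z=\sum_k(c_k-rc_{k+1})z^k. \tag{4}$$

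Unitarity of $\mathcal F$ gives $c_{d-k}=\lambda c_k$.

For $k\le k_0$ one has $\ell(d-k)\le\ell(k_1)<m$, so $\varphi_k$ is $m$-admissible. Lemma 2.2 (ii) gives $c_k=r^{k_0-k}c_{k_0}$. By symmetry, $c_k=\lambda r^{k-k_1}c_{k_0}$ for $k\ge k_1$.

Suppose $k_0<k<k_1$. Then $\ell(k)$ and $\ell(d-k)$ are both at most $m-\delta$. By (3) this forces $2m\ge2e+2+\delta$, hence $m-1\ge e+1$. So $\varphi_k$ is $(m-1)$-admissible and supported in $V_{m-1}$, and $c_k=0$ by Lemma 2.2 (iii).

We insert these values in (4). For $\Delta=0$ we get $(1-r^2)c_{k_0}z^{k_0}/(1-rz)$. For $\Delta\geq1$ we get

$$c_{k_0}\Big(z^{k_0}-\lambda rz^{k_1-1}+\lambda\frac{(1-r^2)z^{k_1}}{1-rz}\Big),$$

which is the stated expression.

(ii) The function $z^{\Delta-1}(z-r)/(1-rz)$ is a Blaschke product of degree $\Delta$. It has modulus one exactly on the unit circle, and its derivative does not vanish there. ∎

### 3.3. Ramified characters

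Let $\nu$ be non-trivial on $\mathcal O_A^\times$, and let $\kappa\ge1$ be the least integer with $\nu=1$ on $1+\mathfrak P^\kappa$. The character $\nu^*(x)=\nu(\bar x)^{-1}$ has the same $\kappa$. Put

$$u_k=q_A^{k/2}\,\bar\nu\,1_{\Pi^k\mathcal O_A^\times},\qquad b_k=\langle f,u_k\rangle,\qquad d'=d-\kappa,$$

and define $u_k^*$, $b_k^*$ in the same way from $\nu^*$. Then $Z=\sum b_kz^k$.

The function $u_k$ is invariant under translation by $\mathfrak P^{k+\kappa}$ and has integral zero on each coset of $\mathfrak P^{k+\kappa-1}$. Hence $\mathcal Fu_k$ is supported on the shell of index $d'-k$. The substitution $x\mapsto x\bar y^{-1}$ in the integral for $\mathcal Fu_k(y)$ shows that it is a multiple of $u^*_{d'-k}$. Comparing norms, we get

$$|b_k|=|b^*_{d'-k}|. \tag{5}$$

**Proposition 3.2.** *Let $k_1=d'-k_0$ and $\Delta=k_1-k_0$.*

*(i) If $\ell(k_0)=m$ and $\Delta\geq1$, then $Z=b_{k_0}z^{k_0}+b_{k_1}z^{k_1}$. Otherwise $Z$ is zero or a monomial.*

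*(ii) In the first case $|b_{k_0}|=|b_{k_1}|$.*

*In particular, if $Z\not\equiv0$, its zeros are simple and lie on the critical line.*

*Proof.* (i) Let $2k<d'$ and $j=\ell(k)-1$. One has $\ell(d'-k)\le\ell(k)-\delta\le j$, and (3) gives

$$\ell(k)+\ell(d'-k)=2e+2+\delta(\kappa-1).$$

Hence $2j\geq2e+\delta\kappa$, so that $j\ge e+1$ and $2j-e\geq\kappa$. It follows that $u_i$ is $j$-admissible whenever $\ell(d'-i)\le j$, in particular for $i=k$.

If $m\le j$, Lemma 2.2 (ii) gives $b_k=0$, because $1_{V_j}u_k=0$. If $m>j+1$, Lemma 2.2 (iii), applied with $j+1$, gives $b_k=0$. So $b_k\ne0$ forces $\ell(k)=m$ and $k=k_0$.

The same holds for $b_k^*$. By (5), the only index with $2k>d'$ that can contribute is then $k_1$, and it can do so only if $\ell(k_0)=m$.

There remains the index $d'/2$, when it is an integer. If $\ell(k_0)=m$ and $\Delta\ge1$, the first paragraph, with $k=k_0$, shows that $u_{d'/2}$ is $(m-1)$-admissible. It is supported in $V_{m-1}$, so $b_{d'/2}=0$.

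(ii) By (5) we must show that $|b_{k_0}|=|b^*_{k_0}|$. The proof of (i) gives $m\geq e+2$. Put $\tau=d-2k_0-1$, so that $\tau\ge\kappa$. From (3) and $\ell(k_0)=m$ we get $\delta\tau=2(m-e-1)$, that is,

$$\mathfrak P^\tau=\mathfrak p^{m-e-1}\mathcal O_A. \tag{6}$$

Let $Y\subset\mathcal S(A)$ be the finite-dimensional space of functions on $\mathfrak P^{k_0}/\mathfrak P^{k_0+\tau}$. Then $\mathcal FY$ is the space of functions on $\mathfrak P^{k_0+1}/\mathfrak P^{k_0+\tau+1}$. By (6), all elements of $Y$ are $(m-1)$-admissible.

Let $\beta\in\mathfrak p^{e+1}$, $x\in\mathfrak P^{k_0}$ and $y\in\mathfrak P^{k_0+\tau}$. Then $\beta x\in\mathfrak P^{k_0+1}$, so $\psi(\beta B(x,y))=1$. Also (6) gives $v(Q(y))\ge m-2e-2\geq-e$, so $\psi(\beta Q(y))=1$. Therefore $N(\beta)$ preserves both $Y$ and $\mathcal FY$, and the unitary operator $T(\beta)$ preserves $Y$. The orthogonal projection $g$ of $f$ on $Y$ thus satisfies

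$$T(\beta)g=\chi(\beta)g .$$

For $\alpha\in\mathcal O_A^\times$ put $R_\alpha u(x)=u(\alpha x)$ and $\mu=\alpha\bar\alpha$. The unitary operator $R_\alpha$ preserves $Y$ and commutes with $M(a)$. It conjugates $N(b)$ to $N(\mu b)$ and $N^-(b)$ to $N^-(b/\mu)$. Hence

$$R_\alpha T(\beta)R_\alpha^{-1}=N\big((\mu-1)\beta\big)\,T(\beta)\,N^-\big((\mu^{-1}-1)\beta\big). \tag{7}$$

We claim that

$$\langle R_\alpha g,g\rangle=0\quad\text{unless}\quad\mu\in1+\mathfrak p^{m-e-1}. \tag{8}$$

Choose $\beta'\in\mathfrak p^{m-1}$ with $\chi(\beta')\ne1$. If $v(\mu-1)\le m-e-2$, then $\beta=\beta'/(\mu-1)$ lies in $\mathfrak p^{e+1}$. By Lemma 2.2 (i), the right side of (7) acts on $Y$ as $T(\beta')T(\beta)$. So $R_\alpha^{-1}g$ and $g$ lie in the eigenspaces of $T(\beta)$ for the distinct eigenvalues $\chi(\beta')\chi(\beta)$ and $\chi(\beta)$. This proves (8).

For $\mu\in1+\mathfrak p^{m-e-1}$ one has $\nu(\alpha)/\nu^*(\alpha)=\nu(\mu)=1$, by (6) and $\tau\geq\kappa$. With $d\alpha$ the Haar probability measure, (8) therefore gives

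$$\int_{\mathcal O_A^\times}\nu(\alpha)\langle R_\alpha g,g\rangle\,d\alpha=\int_{\mathcal O_A^\times}\nu^*(\alpha)\langle R_\alpha g,g\rangle\,d\alpha .$$

The left side is the squared norm of the projection of $g$ on the subspace of $Y$ where $R_\alpha$ acts by $\bar\nu(\alpha)$. That subspace has the orthogonal basis $u_k$, $k_0\le k<k_1$. By (i), the left side equals $|b_{k_0}|^2/\|u_{k_0}\|^2$. In the same way the right side equals $|b^*_{k_0}|^2/\|u_{k_0}\|^2$. ∎

Propositions 3.1 and 3.2 with $A=F$ prove Theorem 1.

## 4. Spectral realization and link with global $L$-functions

### 4.1. The truncated scaling operator

We keep the notation of §3 and assume that $Z\not\equiv0$ has zeros. Put $\xi_k=\varphi_k$ and $L=(1-rz)^{-1}$ in the unramified case, and $\xi_k=u_k$ and $L=1$ in the ramified case. The zeta integral of $\xi_k$ is a fixed multiple of $z^kL$. The unitary scaling operator

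$$Uu(x)=q_A^{1/2}u(\Pi^{-1}x)$$

maps $\xi_k$ to $\xi_{k+1}$.

The function $f_\nu=\int\nu(\alpha)R_\alpha f\,d\alpha$ has the same zeta integral as $f$, and is determined by it. By §3 it is a combination of $\xi_{k_0},\dots,\xi_{k_1}$ whose last coefficient is not zero. Let $E$ be the span of $\xi_{k_0},\dots,\xi_{k_1-1}$. We define $U_f:E\to E$ as $U$ followed by the projection $E\oplus\mathbb Cf_\nu\to E$ along $f_\nu$.

**Proposition 4.1.** *(i) The polynomial $\det(z-U_f)$ is a constant multiple of $z^{-k_0}Z/L$.*

*(ii) The operator $U_f$ is unitary for the inner product of $L^2(A)$.*

*Proof.* (i) In the basis $(\xi_k)$, the matrix of $U_f$ is the companion matrix of this polynomial.

(ii) In the ramified case the $\xi_k$ are orthogonal of equal norm, and $U_f$ permutes them cyclically up to the phase $-b_{k_0}/b_{k_1}$.

In the unramified case $\langle\xi_i,\xi_k\rangle=r^{|i-k|}\|\xi_0\|^2$, and $f_\nu$ is proportional to

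$$\xi_{k_0}-r\xi_{k_0+1}+\lambda(\xi_{k_1}-r\xi_{k_1-1}).$$

If $\Delta=1$, then $U_f$ is a scalar, of modulus one by (i). If $\Delta\geq2$, then $U_f=U$ on the span $E'$ of $\xi_{k_0},\dots,\xi_{k_1-2}$. The orthogonal complement of $E'$ in $E$ is spanned by $\eta=\xi_{k_1-1}-r\xi_{k_1-2}$. The vector $U_f\eta=-\lambda^{-1}(\xi_{k_0}-r\xi_{k_0+1})$ is orthogonal to $UE'$ and has the same norm as $\eta$. ∎

In classical terms, $z^{-k_0}Z/L$ is a paraorthogonal polynomial [JNT] for the weight $|L|^2$ on the unit circle, and $U_f$ is the usual unitary matrix attached to it [Si].

### 4.2. Adelic Hermite functions

**Corollary 4.2.** *Let $K$ be a totally real number field and $\nu$ a unitary Hecke character, with completed $L$-function $\Lambda(s,\nu)$. Let $f=\otimes f_v$ be a Schwartz–Bruhat function on the adeles such that every $f_v$ is a Hermite function. If Tate's global integral of $f$ against $\nu$ is not identically zero, it equals $P(s)\Lambda(s,\nu)$, where $P$ is entire with all its zeros on the critical line. Hence its zeros all lie on that line if and only if those of $\Lambda(s,\nu)$ do.*

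*Proof.* Up to a constant, $P$ is a finite product of local quotients $Z_v/L_v$. At a finite place, Theorem 1 shows that this quotient is entire and has the same zeros as $Z_v$. At a real place it is an exponential times a polynomial whose zeros lie on the critical line [BN, BCKV]. ∎

## 5. The case of quadratic spaces

In §§5.1–5.3 we assume that $q$ is odd, so that $e=0$ and $H\subset SL_2(\mathcal O)$. We use the following standard facts, for which see [W], the appendix of [R], and [MVW, Ch. 2].

**(a)** The restriction of $\omega$ to $SL_2(\mathcal O)$ lifts to a true smooth representation. As $H$ is compact and abelian, the Hermite functions span $\mathcal S(V)$. If $V$ is hyperbolic, the operators $N(b)$, $M(a)$, $\mathcal F$ define a true representation of $SL_2(F)$.

**(b)** For $b\ne0$ one has $\mathcal F\psi(bQ)=\gamma(bQ)|b|^{-n/2}\psi(-Q/b)$, where $\gamma$ is the Weil index and $|\gamma|=1$.

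**(c)** Write $Q=\sum c_ix_i^2$, and let $\eta_0$ be the quadratic residue character of $\mathcal O^\times$. For a unit $b$ one has $\gamma(bQ)=\eta_0(b)^{n'}\gamma(Q)$, where $n'$ is the number of $c_i$ of odd valuation. For even $n$ and any $b\neq0$, the ratio $\gamma(bQ)/\gamma(Q)$ is the Hilbert symbol $(b,(-1)^{n/2}c_1\cdots c_n)$.

For $f\in\mathcal S(V)$ put $W(b)=\langle f,\psi(bQ)\rangle$ and $I_j=\int_{V_j}f$. Then $I_j$ is the average of $W$ over $\mathfrak p^j$, and

$$Z_V(s,1,f)=\sum_k(I_{-k}-I_{-k-1})\,t^k,\qquad t=q^{n(1-s)/2}. \tag{9}$$

In this section we put $z=q^{-n/4}t$ and $y=q^{-n/2}t$. The critical line is again $|z|=1$.

### 5.1. Hermite functions of large level

**Lemma 5.1.** *(i) There are Hermite functions of arbitrarily large level with $\int f=1$.*

*(ii) For such a function, of level $m\geq2$, one has $t^mZ_V(s,1,f)=1+z^{2m}R(z)$, where*

$$R=\lambda\,\frac{1-t^{-1}}{1-t/q}\,\frac{G(y)}y,\qquad G(y)=\sigma+\frac{\sigma_my+\sigma_{m+1}y^2}{1-y^2},\qquad\sigma_i=\int_{\mathcal O^\times}\overline{\gamma(\varpi^{-i}bQ)}\,db .$$

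*Here $\operatorname{vol}(\mathcal O)=1$, $|\sigma|\geq1/q$, and $R$ belongs to a finite set independent of $f$.*

*(iii) The function $G$ has no zero in $|y|<1/q$.*

*Proof.* (i) The constant function $1$ is $1$-admissible, so every Hermite function satisfies

$$W(\beta)=\overline{\chi(\beta)}\,W(0)\qquad(\beta\in\mathfrak p). \tag{10}$$

Suppose that all Hermite functions with $W(0)\ne0$ have level at most $m_0$. Then $W(\beta)=W(0)$ for $\beta\in\mathfrak p^{m_0}$ and every Hermite function, hence by (a) for every $f\in\mathcal S(V)$. This says that $\psi(\beta Q)\equiv1$, which is false for $\beta\neq0$.

(ii) Let $u_X$ be the average of $\psi(bQ)$ over $b\in X$. Suppose $X$ is a multiplicative coset of $1+\mathfrak p$, of valuation $j$. By (c), $\gamma(bQ)$ is constant on $X$, so by (b) $\mathcal Fu_X$ is supported in $V_{1-j}$. The same then holds for $X=\mathfrak p^j$, which apart from $0$ is a union of such cosets of valuation $\geq j$. In both cases $u_X$ is invariant under dilation by $1+\mathfrak p$, hence is $\max(1,1-j)$-admissible.

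We apply Lemma 2.2 (iii) to $u_{\mathfrak p^j}=1_{V_j}$, and use (10). This gives

$$I_j=0\quad(2-m\le j\le m-1),\qquad I_j=1\quad(j\ge m).$$

Next, for $b\in\mathfrak p^{m-1}$ let $\widetilde W(b)$ be the average of $W$ over $b+\mathfrak p^m$. Lemma 2.2 (i), applied to $u_{b+\mathfrak p^m}$, gives $\widetilde W(b)=\chi(\beta)\widetilde W(b+\beta)$ for $\beta\in\mathfrak p^{m-1}$. Since $\widetilde W(0)=1$, the restriction of $W=\bar\chi$ to $\mathfrak p^{m-1}$ equals $\widetilde W$ and is a non-trivial character of $\mathfrak p^{m-1}/\mathfrak p^m$.

By (b) and $\mathcal Ff=\lambda f$,

$$W(b)=\lambda\,\overline{\gamma(bQ)}\,|b|^{-n/2}\,W(-1/b).$$

Hence $S_i=\int_{|b|=q^i}W(b)\,db$ equals $\lambda q^{i(1-n/2)}\sigma_i$ for $i\ge m$. For $i=m-1$ the same formula holds with $\sigma_i$ replaced by

$$\sigma=\int_{\mathcal O^\times}\overline{\gamma(\varpi^{1-m}bQ)}\;W(-\varpi^{m-1}/b)\,db .$$

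By (c) this is a Gauss sum, of modulus $q^{-1}$ or $q^{-1/2}$.

Since $I_{2-m}=0$, we have $I_{-k}=q^{-k}(S_{m-1}+\dots+S_k)$ for $k\ge m-1$. So (9) becomes

$$Z_V=t^{-m}+\frac{1-t^{-1}}{1-t/q}\sum_{i\geq m-1}S_i\,(t/q)^i .$$

As $\sigma_i$ depends only on the parity of $i$, and $ty=z^2$, this is the stated formula. The function $R$ depends only on $\lambda$, on the parity of $m$, and on a character of $\mathcal O/\mathfrak p$.

(iii) For $|y|<1/q$ one has $|G(y)-\sigma|\le(1-\frac1q)\frac{|y|}{1-|y|}<\frac1q$. ∎

**Proposition 5.2.** *If $n\ge3$ and $V$ satisfies the local Riemann hypothesis, then $n=4$ and the discriminant of $Q$ is a square.*

*Proof.* By Lemma 5.1 there is one rational function $R\not\equiv0$ such that, for infinitely many $m$, all zeros of $1+z^{2m}R(z)$ in $\mathbb C^\times$ lie on the unit circle. This has two consequences.

First, $R$ has no pole in $0<|z|<1$. Near such a pole, $1/R+z^{2m}$ would vanish for large $m$, by Hurwitz's theorem.

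Second, $|R|=1$ on the unit circle. To see this, write $R=z^kP_1/P_2$ with coprime polynomials that do not vanish at $0$. The polynomial $P_2+z^{2m+k}P_1$ has all its zeros on the circle, so it is a unimodular multiple of its conjugate reciprocal. For large $m$, comparing the terms of low degree shows that $P_2$ is a unimodular multiple of the conjugate reciprocal of $P_1$. Hence $|P_1|=|P_2|$ on the circle.

The reflection $z\mapsto1/\bar z$ therefore exchanges the zeros and poles of $R$. It also exchanges the points $t=\pm1$ and $y=\pm1$. At $t=\pm1$ one has $|y|=q^{-n/2}<1/q$, so $R$ vanishes at $t=1$ and not at $t=-1$. Thus $G$ has a pole at $y=1$ and none at $y=-1$, which means that

$$\sigma_m=\sigma_{m+1}\neq0 .$$

By (c), the non-vanishing shows that the numbers of coefficients $c_i$ of even and of odd valuation are both even. The equality then shows that $\gamma(bQ)$ is independent of $b$. So $n$ is even and $(-1)^{n/2}c_1\cdots c_n$ is a square.

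Finally, if $n\geq6$, the point $t=q$ has $|y|=q^{1-n/2}<1/q$, so it is a pole of $R$. It also has $|z|=q^{1-n/4}<1$, which we have excluded. ∎

### 5.2. Hyperbolic spaces

**Proposition 5.3.** *A hyperbolic space does not satisfy the local Riemann hypothesis.*

*Proof.* Take $Q=x_1x_2+\dots+x_{n-1}x_n$. The function $f_0=1_{\mathcal O^n}$ is fixed by $SL_2(\mathcal O)$. Its zeta integral (9) is non-zero and contains no negative power of $t$.

Let $\mathcal L=\{x\in\mathcal O^n:x_1\in\mathfrak p\}$. The function $1_{\mathcal L}$ is fixed by $N(\mathcal O)$, $M(\mathcal O^\times)$ and $N^-(\mathfrak p)$. By the Bruhat decomposition modulo $\mathfrak p$, for $g\in SL_2(\mathcal O)$ the value $(\omega(g)1_{\mathcal L})(0)$ is $1$ if the lower left entry of $g$ lies in $\mathfrak p$, and is $1/q$ otherwise.

Put $f_1=\int_H\omega(h)1_{\mathcal L}\,dh$, with $dh$ the Haar probability measure. Then, for $b\in\mathcal O$,

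$$\int f_1\,\psi(bQ)\,dx=(\mathcal FN(b)f_1)(0)=\frac1q+\Big(1-\frac1q\Big)\pi(b),$$

where $\pi(b)$ is the measure of the set of $h\in H$ with $h_{11}\equiv b\,h_{12} \pmod{\mathfrak p}$.

For each $h$ at most one residue class $b$ satisfies this congruence, so the average of $\pi$ over $\mathcal O$ is at most $1/q$. The reduction of $H$ modulo $\mathfrak p$ has order at most $q+1$ and contains $\pm w$, so $\pi\ge2/(q+1)>1/q$ on $\mathfrak p$. Hence the coefficient $I_1-I_0$ of $t^{-1}$ in the zeta integral of $f_1$ is positive.

Thus $f_0$ and $f_1$ are fixed by $H$ and have linearly independent zeta integrals. A non-trivial combination of them is a Hermite function whose zeta integral vanishes at $s=2$ but not identically. ∎

### 5.3. Proof of Theorem 2

An anisotropic space of dimension $1$, $2$ or $4$ is isometric to $(A,c\,x\bar x)$ with $A$ as in §3.1. Up to a factor without zeros, (2) is then the zeta integral of §3 for the character $x\mapsto\nu(x\bar x)$. So the hypothesis holds by Propositions 3.1 and 3.2.

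Conversely, suppose that $V$ satisfies the hypothesis. By Proposition 5.2, either $n\le2$, or $n=4$ and the discriminant is a square. Such a space is anisotropic or hyperbolic, and Proposition 5.3 excludes the second possibility. ∎

**Remark 5.4.** Let $F=\mathbb Q_2$, $V=\mathbb Q_2(i)$ and $Q(x)=x\bar x/2$. If $a^2+b^2=1$ in $\mathbb Q_2$, then $a,b\in\mathbb Z_2$ and one of them is divisible by $4$. So $H$ is generated by $w$ and the rotations of §2.2 with $\beta\in4\mathbb Z_2$.

Define $\varphi_k$ as in §3.2 with $\Pi=1+i$. Then $\mathcal F\varphi_k=\varphi_{-k}$, and these rotations fix $\varphi_{-1}$, $\varphi_0$ and $\varphi_1$, because $4Q$ is integral on $\mathfrak P^{-1}$. Hence $\varphi_0+\theta(\varphi_1+\varphi_{-1})$ is a Hermite function for every $\theta\in\mathbb C$. Its zeta integral is proportional to

$$\frac{1+\theta\,(2^{1/2-s}+2^{s-1/2})}{1-2^{-s}},$$

which has zeros off the critical line for $0<\theta<\frac12$. Thus Theorem 2, unlike Theorem 1, does not extend to residue characteristic $2$.
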